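\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem \ref{thm main}}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\lk}{\hookrightarrow}

\title[Decomposition numbers of the partition algebra]{A short route to the decomposition numbers of the partition algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short derivation of the decomposition numbers of the partition algebras $P_r(\delta)$ and $P_{r+1/2}(\delta)$ in characteristic zero or larger than $r$, including Shalile's criterion in terms of Jucys-Murphy weights. One idempotent cuts each cell module down to a multiplicity free module for the symmetric group, on which the remaining generator acts through a classical Jucys-Murphy element. The result then follows from Pieri's rule and the branching rule. The same argument covers all parameters, all these characteristics, and both integer and half integer degrees.
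\end{abstract}

\maketitle

\section*{Introduction}

The partition algebra $P_r(\delta)$ goes back to work of Martin \cite{Martin94} and Jones \cite{Jones} on the Potts model. Like its half integer companion $P_{r+1/2}(\delta)$ from \cite{Martin00}, it has a basis of diagrams, contains the symmetric group $S_r$, and has cell modules $\Delta(\lambda)$ labelled by the partitions of size at most $r$. The multiplicities of the simple modules $L(\mu)$ in the cell modules are its decomposition numbers.

In characteristic zero these numbers were found by Martin \cite{Martin96} for $\delta\neq0$, and Doran and Wales \cite{DW} extended the result to $\delta=0$. The blocks of Deligne's category $\operatorname{Rep}(S_t)$ were described by Comes and Ostrik \cite{CO1}, relying in part on Martin's work. Brundan and Vargas \cite{BV} later gave an independent treatment in characteristic zero, based on an affine partition category and projective functors. In characteristic $p>r$ the decomposition numbers are due to King \cite{King} (for $\delta\ne0$), who builds on the characteristic zero theory and the block classification of \cite{BDK}, and independently to Shalile \cite{Shalile}. Shalile expresses the answer through the weights of the Jucys-Murphy (JM) elements of Halverson and Ram \cite{HR}. His proof is an induction along the tower of partition algebras. It requires branching rules for cell and simple modules, refined induction and restriction functors, and the case of partitions differing by one box, which is taken from \cite{DW}.

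The purpose of this paper is to prove the main theorem of \cite{Shalile} by a direct calculation inside one cell module. Put $\delta_d=\delta$ if $d$ is an integer and $\delta_d=\delta-1$ otherwise.

\begin{maintheorem}
Let $F$ be a field of characteristic $p=0$ or $p>r$, let $\delta\in F$ and $d\in\{r,r+1/2\}$. Let $\mu$ be a partition of $r$ and $\lambda$ a partition of size at most $r$. The following are equivalent for $P_d(\delta)$.
\begin{enumerate}[(a)]
\item $L(\mu)$ is a composition factor of $\Delta(\lambda)$.
\item $\lambda$ and $\mu$ have a common JM weight.
\item The weight of every $\mu$-tableau is the weight of a $\lambda$-tableau.
\item Either $\lambda=\mu$, or $\mu$ arises from $\lambda$ by adding boxes to one row, the last of which has content $\delta_d-|\lambda|$ in $F$.
\item $L(\mu)$ is isomorphic to a submodule of $\Delta(\lambda)$.
\end{enumerate}
If they hold, then $[\Delta(\lambda):L(\mu)]=1$ and the $\lambda$-tableau in (c) is unique.
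\end{maintheorem}

The equivalence of (a), (b) and (c) is Theorem 4.1 of \cite{Shalile}, and (d) is Martin's condition. What we contribute is the proof, which runs as follows. Let $e$ be the idempotent which kills every diagram joining two vertices of the same row. As an $S_r$-module, $e\Delta(\lambda)$ is induced from $S(\lambda)\boxtimes F$, so it is multiplicity free by Pieri's rule. Let $A_r$ be the diagram which cuts the $r$th strand. We show that $eA_r$ acts on $e\Delta(\lambda)$ as
\[
\pi\,(\delta_d-|\lambda|-X_r),\qquad X_r=(1,r)+\dots+(r-1,r),
\]
where $\pi$ is a coordinate projection. This formula gives both directions. If (d) holds, the operator vanishes on the copy of $S(\mu)$, which is therefore a submodule. Conversely, the formula shows that $eA_r+X_r$ is block triangular, and its eigenvalues force (d).

The only representation theory used for the theorem is the textbook material on semisimple symmetric group algebras in Section \ref{sec sym}. We need no induction or restriction between partition algebras, no cellular bilinear form, no Morita equivalence, no prior knowledge of semisimplicity or of blocks, and not even the JM elements of the partition algebra.

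Several ingredients have precedents. Searching a cell module for a Specht submodule which is killed by the non-invertible generators is in the spirit of Doran and Wales \cite{DW}. The idempotent $e$ is well known: it is the element $x_n$ of \cite{CO2}, and related idempotents are used in \cite{MW} and \cite{Martin00}. The operator $eA_r+X_r$ serves as an elementary substitute for a JM element of \cite{HR}. Excluding composition factors by comparing JM eigenvalues is the method of \cite{Shalile}, which follows \cite{OV}.

Section 1 fixes notation. Section 2 proves the equivalence of (b), (c) and (d), which is pure combinatorics. Section 3 establishes the formula above. In Section 4 we deduce the theorem and, from it, the whole decomposition matrix. The results of \cite{Shalile} on blocks and Fock spaces are not considered here.

\section{Preliminaries}

Let $F$ be a field of characteristic $p$, let $\delta\in F$, $r\geq1$ and $d\in\{r,r+1/2\}$, and put $m=\lceil d\rceil$. Except in Corollary \ref{cor all}, we assume $p=0$ or $p>r$. We write $a\equiv b$ if $a$ and $b$ are equal in $F$.

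\subsection{Partition algebras}
A \emph{diagram} is a set partition of the top vertices $1,\dots,m$ and the bottom vertices $1',\dots,m'$. If $d=r+1/2$, we require $m$ and $m'$ to lie in the same block. The diagrams form a basis of $P=P_d(\delta)$. The product $xy$ is obtained by stacking $x$ on top of $y$ and replacing each component which lies entirely in the middle row by a factor $\delta$.

We identify $\sigma\in S_r$ with the diagram having blocks $\{\sigma(i),i'\}$, where $\sigma$ fixes $r+1$ if $m=r+1$. For $i\le r$, the diagram $A_i$ is obtained from the identity by splitting $\{i,i'\}$ into two singletons. For distinct $i,j\leq m$, the diagram $A_{ij}=A_{ji}$ is obtained from the identity by uniting $\{i,i'\}$ and $\{j,j'\}$. Conjugation by $S_r$ permutes the indices of these elements. The $A_{ij}$ are commuting idempotents, and
\begin{equation}\label{eqn rel}
A_{ir}A_{jr}=A_{ij}A_{ir},\qquad A_rA_{ij}=A_{ij}A_r\qquad (i,j,r\text{ distinct}).
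\end{equation}

\begin{lem}\label{lem gen}
A diagram which is not in $S_r$ lies in some $PA_i$ or some $PA_{ij}$.
\end{lem}

\begin{proof}
Let $x$ be a diagram. If $i'$ and $j'$ share a block, then $x=xA_{ij}$. If $\{i'\}$ is a block, then $i\le r$ and $x=\tilde xA_i$, where $\tilde x$ is obtained by uniting $\{i'\}$ with the block of $1$. If neither happens, the bottom vertices lie in $m$ distinct blocks which all meet the top row, so $x\in S_r$.
\end{proof}

\subsection{Symmetric groups}\label{sec sym}
We identify a partition $\lambda$ with its Young diagram and write $\ell(\lambda)$ for its number of non-zero parts. The box $\epsilon$ in row $i$ and column $j$ has content $c(\epsilon)=j-i$. We call $\mu/\lambda$ a \emph{horizontal strip} if $\mu_1\geq\lambda_1\geq\mu_2\geq\lambda_2\geq\cdots$, which includes the case $\lambda=\mu$.

For $n\leq r$ the algebra $FS_n$ is split semisimple, and its simple modules are the Specht modules $S(\nu)$ with $\nu\vdash n$. Put $X_n=\sum_{i<n}(i,n)$. We use two facts about these modules.

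\smallskip
\noindent\textbf{Pieri's rule.} For $\lambda\vdash l\leq n$, the module $\Ind_{S_l\times S_{n-l}}^{S_n}(S(\lambda)\boxtimes F)$ is the direct sum of one copy of $S(\nu)$ for each $\nu\vdash n$ such that $\nu/\lambda$ is a horizontal strip.

\smallskip
\noindent\textbf{Branching rule.} For $\nu\vdash n\ge1$, the restriction of $S(\nu)$ to $S_{n-1}$ is the direct sum of the $S(\nu-\epsilon)$ over the removable boxes $\epsilon$ of $\nu$. The element $X_n$ acts on the summand $S(\nu-\epsilon)$ by the scalar $c(\epsilon)$.

\smallskip
For characteristic zero see \cite[Chapters 9 and 16]{James} and \cite{Murphy,OV}. As $n!$ is invertible in $F$, both statements survive reduction modulo $p$.

\subsection{Cell modules}\label{sec cell}
We recall the usual construction, see \cite{DW,Martin00,Shalile}. Let $0\le l\leq r$. A \emph{marked partition} is a set partition of $\{1,\dots,m\}$ in which $l$ distinct blocks carry the marks $1,\dots,l$. If $d=r+1/2$, the block of $r+1$ may not be marked. We call a block \emph{propagating} if it is marked or contains $r+1$. Thus a marked partition is the upper half of a diagram.

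Let $V_l$ be the vector space with the marked partitions as a basis. Diagrams act on the left by stacking, the result being zero if the number of propagating blocks drops. The group $S_l$ acts freely on the right by permuting the marks. We only need the following instances of the left action on a marked partition $v$.
\begin{itemize}
\item $S_r$ permutes the points.
\item $A_{ij}v=0$ if $i$ and $j$ lie in distinct propagating blocks. Otherwise $A_{ij}$ unites the blocks of $i$ and $j$, keeping any mark.
\item $A_iv=0$ if $\{i\}$ is a marked block, and $A_iv=\delta v$ if $\{i\}$ is an unmarked block. Otherwise $A_i$ splits off $i$ as an unmarked singleton, and any mark stays on the rest of the block.
\end{itemize}
The \emph{cell module} of $\lambda\vdash l$ is $\Delta(\lambda)=\Delta_d(\lambda)=V_l\otimes_{FS_l}S(\lambda)$, and $L(\lambda)=L_d(\lambda)$ denotes its head. If $\mu\vdash r$, then $\Delta(\mu)$ is the simple module $S(\mu)$ with all $A_i$ and $A_{ij}$ acting as zero. In particular $L(\mu)=\Delta(\mu)$ in this case.

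\subsection{Tableaux and Jucys-Murphy weights}
A \emph{$\lambda$-tableau} is a sequence of partitions $t=(t^{1/2}=\emptyset,t^1,t^{3/2},\dots,t^d=\lambda)$. At step $k$, which leads from $t^{k-1/2}$ to $t^k$, we may stay at the same partition, add a box if $k\in\N$, or remove a box if $k\notin\N$. The weight of this step is the element of $F$ given by
\[
L_k(t)=\begin{cases}
c(\epsilon)&\text{if $k\in\N$ and the box $\epsilon$ is added},\\
\delta-|t^k|&\text{if $k\in\N$ and we stay},\\
\delta-c(\epsilon)&\text{if $k\notin\N$ and the box $\epsilon$ is removed},\\
|t^k|&\text{if $k\notin\N$ and we stay}.
\end{cases}
\]
The \emph{weight} of $t$ is $\wt(t)=(L_1(t),L_{3/2}(t),\dots,L_d(t))$. Following \cite{Shalile}, we say that $\lambda$ and $\mu$ have a \emph{common JM weight} if some $\lambda$-tableau and some $\mu$-tableau have equal weights. (We omit the entry $L_{1/2}$ of \cite{Shalile}, which does not depend on $t$.) The name refers to the eigenvalues computed in \cite[Theorem 3.37]{HR}, but that interpretation is not needed below.

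If $\mu\vdash r$, then $\mu$-tableaux exist, and each of them adds a box at every integer step and stays at every other step.

\section{Combinatorial setup}

The following definition is Martin's notion of a $\delta$-pair, adapted to all levels of a tableau.

\begin{defn}
Let $k\in\{1/2,1,\dots,d\}$ and $\mu\vdash\lfloor k\rfloor$. A partition $\lambda$ is \emph{$k$-linked to $\mu$ in row $j$} if $\lambda_j<\mu_j$, $\lambda_i=\mu_i$ for all $i\neq j$, and
\begin{equation}\label{eqn top}
\mu_j-j\equiv\delta_k-|\lambda|.
\end{equation}
Since $\mu_j-\lambda_j=\lfloor k\rfloor-|\lambda|$, this congruence is equivalent to
\begin{equation}\label{eqn bottom}
\lambda_j-j\equiv\delta-\lceil k\rceil .
\end{equation}
We write $\lambda\lk_k\mu$ if $\lambda=\mu$ or $\lambda$ is $k$-linked to $\mu$ in some row.
\end{defn}

Condition (d) of the main theorem thus reads $\lambda\lk_d\mu$. Note that $\mu/\lambda$ is a horizontal strip whenever $\lambda\lk_k\mu$. The next lemma keeps contents apart in positive characteristic.

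\begin{lem}\label{lem distinct}
Let $\mu/\lambda$ be a horizontal strip with $|\mu|\leq r$. Put $h=\ell(\mu)$ if $|\mu|=r$, and $h=\ell(\mu)+1$ otherwise. Suppose that $i,j\leq h$, $x\in\{\lambda_i,\mu_i\}$ and $y\in\{\lambda_j,\mu_j\}$. If $x-i\equiv y-j$, then $i=j$ and $x=y$.
\end{lem}

\begin{proof}
We have
\[
\mu_1-1\geq\lambda_1-1>\mu_2-2\geq\lambda_2-2>\dots>\mu_h-h\geq\lambda_h-h\geq-h.
\]
As $\mu_1+\ell(\mu)\leq|\mu|+1$, the two ends differ by at most $r$. So two of these integers agree in $F$ only if they are equal.
\end{proof}

\begin{prop}\label{prop weights}
Let $\mu\vdash r$ and let $u$ be a $\mu$-tableau. The number of $\lambda$-tableaux of weight $\wt(u)$ is one if $\lambda\lk_d\mu$, and zero otherwise.
\end{prop}

\begin{proof}
We prove the corresponding statement for $(u^{1/2},\dots,u^k)$ by induction on $k$, the case $k=1/2$ being trivial. Put $\nu=u^{k-1/2}$, and call a $k$th step \emph{admissible} if its weight is $L_k(u)$. We have to show two things. First, an admissible step from a partition $\kappa\lk_{k-1/2}\nu$ leads to a partition $\theta\lk_ku^k$. Second, each such $\theta$ is reached from exactly one such $\kappa$.

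\smallskip
\noindent\textbf{Case 1:} $k=n+1/2$ with $n\in\N$. Here $u^k=\nu\vdash n$ and $L_k(u)=n$. Staying is admissible if and only if $|\kappa|\equiv n$, that is, $\kappa=\nu$. Removing a box from row $i$ is admissible if and only if $\kappa_i-i\equiv\delta-n$. If $\kappa$ is linked to $\nu$ in row $j$, this forces $i=j$ by \eqref{eqn bottom} and Lemma \ref{lem distinct}. So, whether or not $\kappa=\nu$, the result $\theta$ differs from $\nu$ in row $i$ only, and $\theta_i-i\equiv\delta-n-1$. Hence $\theta\lk_k\nu$.

Conversely, $\theta=\nu$ is reached from $\kappa=\nu$ only. If $\theta$ is $k$-linked to $\nu$ in row $j$, the only candidate for $\kappa$ is $\theta$ with one more box in row $j$. This is a partition contained in $\nu$ with $\kappa_j-j\equiv\delta-n$. Thus $\kappa\lk_n\nu$ and the step is admissible.

\smallskip
\noindent\textbf{Case 2:} $k\in\N$. Here $|\nu|<r$ and $u^k=\nu+\epsilon$ for a box $\epsilon$ in some row $i$, so $L_k(u)=\nu_i-i+1$. Observe that \eqref{eqn bottom} is the same condition for $k-1/2$ as for $k$.

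Adding a box to row $i'$ of $\kappa$ is admissible if and only if $\kappa_{i'}-i'\equiv\nu_i-i$. By Lemma \ref{lem distinct} this means that the box is $\epsilon$, and then $\kappa+\epsilon\lk_k\nu+\epsilon$ by \eqref{eqn bottom}. Staying is admissible if and only if $\nu_i-i\equiv\delta-1-|\kappa|$. If $\kappa$ is linked to $\nu$ in row $j$, this forces $i=j$ by \eqref{eqn top} and Lemma \ref{lem distinct}. So, whether or not $\kappa=\nu$, the partitions $\kappa$ and $u^k$ differ in row $i$ only, and they satisfy \eqref{eqn top}. Hence $\kappa\lk_ku^k$.

Conversely, let $\theta\lk_ku^k$. If $\epsilon\in\theta$, the only candidate is $\kappa=\theta-\epsilon$, and adding $\epsilon$ is admissible. If $\epsilon\notin\theta$, the only candidate is $\kappa=\theta$. In that case $\theta$ is linked to $u^k$ in row $i$, so staying is admissible by \eqref{eqn top}. In both cases $\kappa\lk_{k-1/2}\nu$ by \eqref{eqn bottom}.
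\end{proof}

\section{Truncation of cell modules}

Fix $\lambda\vdash l\leq r$ and put $\gamma=\delta_d-l=\delta-(m-r)-l$. Define
\[
e=\prod_{1\leq i<j\leq m}(1-A_{ij}),
\]
and let $e'$ be the product of those factors for which $i,j\neq r$. Then $e$ is an idempotent which commutes with $S_r$, and $eA_{ij}=A_{ij}e=0$ and $ee'=e$. By \eqref{eqn rel}, $e'$ commutes with $A_r$ and annihilates $A_{ir}A_{jr}$ for $i\neq j$. Expanding the remaining factors of $e$ therefore gives
\begin{equation}\label{eqn Ae}
A_re=e'A_r\Bigl(1-\sum_{i\leq m,\ i\neq r}A_{ir}\Bigr).
\end{equation}

Call a marked partition \emph{discrete} if all its blocks are singletons. We view a discrete $v$ as the injection $\{1,\dots,l\}\to\{1,\dots,r\}$ which sends each mark to its position. Let $D\subseteq\Delta(\lambda)$ be the span of the $v\otimes x$ with $v$ discrete and $x\in S(\lambda)$. It decomposes as $D=D'\oplus D''$, where $D'$ is spanned by the terms in which the point $r$ is unmarked and $D''$ by those in which it is marked. The projection $\pi\colon D\to D'$ along $D''$ commutes with $S_{r-1}$. Grouping the injections by their images, we see that
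\begin{equation}\label{eqn ind}
D\cong\Ind_{S_l\times S_{r-l}}^{S_r}(S(\lambda)\boxtimes F),\qquad
D'\cong\Ind_{S_l\times S_{r-1-l}}^{S_{r-1}}(S(\lambda)\boxtimes F),
\end{equation}
where $D'=0$ if $l=r$.

\begin{lem}\label{lem trunc}
The map $w\mapsto ew$ is an isomorphism of $FS_r$-modules $D\to e\Delta(\lambda)$.
\end{lem}

\begin{proof}
We have $\Delta(\lambda)=D\oplus N$, where $N$ is spanned by the $v\otimes x$ with $v$ not discrete. Such a $v$ satisfies $v=A_{ij}v$ for some $i,j$, so $eN=0$. Every $A_{ij}$ maps $\Delta(\lambda)$ into $N$, and hence so does $1-e$. Thus $N$ is the kernel of $e$.
\end{proof}

The following calculation is the heart of the paper.

\begin{prop}\label{prop key}
For all $w\in D$ we have $A_r\,ew=e'\,\pi(\gamma-X_r)w$.
\end{prop}

\begin{proof}
By \eqref{eqn Ae}, it suffices to show that $b=A_r-\sum_{i\neq r}A_rA_{ir}$ acts as $\pi(\gamma-X_r)$ on a discrete marked partition $v$. For $i<r$, the point $r$ is unmarked in $(i,r)v$ exactly when $i$ is unmarked in $v$. Therefore
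\[
\pi X_rv=\sum_{i<r,\ i\text{ unmarked in }v}(i,r)v.
\]

Suppose that $r$ is unmarked in $v$. Then $A_rv=\delta v$, and $A_rA_{ir}v=v$ for each of the $m-1$ indices $i\neq r$. So $bv=(\delta-m+1)v$. On the other hand $\pi v=v$ and $\pi X_rv=(r-1-l)v$, and indeed $\gamma-(r-1-l)=\delta-m+1$.

Suppose that $r$ is marked in $v$. Then $A_rv=0$, and $A_{ir}v=0$ if $i$ is marked or $i=r+1$. For an unmarked $i<r$, the element $A_rA_{ir}$ moves the mark from $r$ to $i$, so $A_rA_{ir}v=(i,r)v$. Hence $bv=-\pi X_rv$, while $\pi v=0$.
\end{proof}

\begin{cor}\label{cor eigen}
Every eigenvalue of $Y=eA_r+X_r$ on $e\Delta(\lambda)$ is equal in $F$ to $\gamma$ or to $\lambda_i-i$ for some $i\leq\ell(\lambda)$.
\end{cor}

\begin{proof}
By Proposition \ref{prop key} and $ee'=e$, the isomorphism of Lemma \ref{lem trunc} identifies $Y$ with the operator
\[
y=\pi(\gamma-X_r)+X_r=\gamma+(1-\pi)(X_r-\gamma)
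\]
on $D$. Thus $y$ preserves $D''$ and acts as $\gamma$ on $D/D''$. The space $D''$ is a direct sum of copies $v\otimes S(\lambda)$ of $S(\lambda)$, one for each set of marked points containing $r$, and we may choose $v$ with $v(l)=r$. Then
\[
y(v\otimes x)=(1-\pi)X_r(v\otimes x)=\sum_{k<l}(v(k),r)\,v\otimes x=v\otimes X_lx .
\]
By the branching rule, the eigenvalues of $X_l$ on $S(\lambda)$ are the contents of the removable boxes of $\lambda$.
\end{proof}

\begin{ex}
Let $d=2$ and $\lambda=(1)$. Let $v_i$ be the discrete partition with its mark at $i$, and let $v_{12}$ be the marked block $\{1,2\}$. Then $ev_i=v_i-v_{12}$, so
\[
A_2\,e(v_1+v_2)=(\delta-2)v_1,\qquad A_2\,e(v_1-v_2)=\delta v_1 .
\]
This exhibits the submodule $L((2))$ for $\delta=2$ and the submodule $L((1,1))$ for $\delta=0$.
\end{ex}

\section{Decomposition numbers in non-dividing characteristic}

We can now prove the theorem from the introduction.

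\begin{theorem}\label{thm main}
Suppose $p=0$ or $p>r$, and let $d\in\{r,r+1/2\}$, $\mu\vdash r$ and $|\lambda|\leq r$. The following are equivalent.
\begin{enumerate}[(a)]
\item $L(\mu)$ is a composition factor of $\Delta(\lambda)$.
\item $\lambda$ and $\mu$ have a common JM weight.
\item The weight of every $\mu$-tableau is the weight of a $\lambda$-tableau.
\item $\lambda\lk_d\mu$.
\item $L(\mu)$ is isomorphic to a submodule of $\Delta(\lambda)$.
\end{enumerate}
If they hold, then $[\Delta(\lambda):L(\mu)]=1$ and the $\lambda$-tableau in (c) is unique.
\end{theorem}

\begin{proof}
Proposition \ref{prop weights} gives the equivalence of (b), (c) and (d), together with the uniqueness in (c). Clearly (e) implies (a).

\smallskip
\noindent\textbf{(a) implies (d), and the multiplicity is one.}
Multiply a composition series of $\Delta(\lambda)$ by the idempotent $e$. This gives a filtration of $e\Delta(\lambda)$ which is stable under $S_r$ and $Y$. On $L(\mu)$ the element $e$ acts as $1$ and $A_r$ acts as $0$. So each composition factor $L(\mu)$ contributes a subquotient $S(\mu)$ on which $Y$ acts as $X_r$. By Lemma \ref{lem trunc}, \eqref{eqn ind} and Pieri's rule, there is at most one such factor, and $\mu/\lambda$ is a horizontal strip.

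Let $j$ be a row with $\lambda_j<\mu_j$. Since $\mu_{j+1}\leq\lambda_j$, the last box in row $j$ of $\mu$ is removable. Its content $\mu_j-j$ is therefore an eigenvalue of $X_r$ on $S(\mu)$, and hence an eigenvalue of $Y$ on $e\Delta(\lambda)$. By Lemma \ref{lem distinct}, it is not congruent to $\lambda_i-i$ for any $i\leq\ell(\lambda)$. So Corollary \ref{cor eigen} gives $\mu_j-j\equiv\gamma$. By Lemma \ref{lem distinct} again, this can hold for at most one such row $j$. Thus $\lambda\lk_d\mu$.

\smallskip
\noindent\textbf{(d) implies (e).}
We may assume that $\lambda$ is $d$-linked to $\mu$ in some row $j$. By \eqref{eqn ind} and Pieri's rule, $D$ has an $FS_r$-submodule $U\cong S(\mu)$. Decompose it by the branching rule as $U=\bigoplus_\epsilon U_\epsilon$ with $U_\epsilon\cong S(\mu-\epsilon)$. On $U_\epsilon$ we have
\[
\pi(\gamma-X_r)=(\gamma-c(\epsilon))\,\pi .
\]
If $\epsilon$ lies in row $j$, the scalar vanishes by \eqref{eqn top}. Otherwise $\epsilon$ is a box of $\lambda$, so $\mu-\epsilon$ does not contain $\lambda$. Then $S(\mu-\epsilon)$ does not occur in $D'$, by \eqref{eqn ind} and Pieri's rule, and so $\pi U_\epsilon=0$. Proposition \ref{prop key} now shows that $A_r\,eU=0$.

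The space $eU\cong S(\mu)$ is stable under $S_r$, so it is killed by all conjugates $A_i$ of $A_r$. It is also killed by all $A_{ij}$, because $A_{ij}e=0$. By Lemma \ref{lem gen}, every diagram outside $S_r$ acts as zero on $eU$, as it does on $L(\mu)$. Hence $eU$ is a submodule isomorphic to $L(\mu)$.
\end{proof}

The columns of the decomposition matrix with $|\mu|<r$ follow by the usual localization argument. We include it for completeness. It uses the standard fact that $L_d(\mu)$ is simple for every non-empty $p$-regular $\mu$, see \cite{Xi,DW,Martin00}.

\begin{cor}\label{cor all}
Let $p$ be arbitrary and $|\lambda|\le r$. Suppose $1\leq|\mu|\leq r$, and $p=0$ or $p>|\mu|$. Then $[\Delta_d(\lambda):L_d(\mu)]=1$ if $\lambda=\mu$, or if $\mu$ arises from $\lambda$ by adding boxes to one row, the last of which has content $\delta_d-|\lambda|$ in $F$. Otherwise the multiplicity is zero.
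\end{cor}

\begin{proof}
For $|\mu|=r$ this is Theorem \ref{thm main}. Let $|\mu|<r$ and $f=A_{12}$. Regarding the points $1$ and $2$ as a single point identifies $fPf$ with $P_{d-1}(\delta)$. It also identifies $f\Delta_d(\lambda)$ with $\Delta_{d-1}(\lambda)$, read as zero if $|\lambda|=r$.

As $\mu\neq\emptyset$, any marked partition with $|\mu|$ marks can be carried to any other by a diagram; closed components are avoided by attaching the unmarked blocks to a marked one. So $f\Delta_d(\mu)$ generates $\Delta_d(\mu)$, and therefore $fL_d(\mu)\neq0$. By \cite[Section 6.2]{Green}, a simple module not killed by an idempotent $f$ remains simple after multiplication by $f$, and its multiplicities are preserved. Thus $fL_d(\mu)=L_{d-1}(\mu)$ and $[\Delta_d(\lambda):L_d(\mu)]=[f\Delta_d(\lambda):L_{d-1}(\mu)]$. Since $\delta_{d-1}=\delta_d$, the claim follows by induction on $r$.
\end{proof}

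The decomposition matrix of a cellular algebra is unitriangular \cite{GL}, so the column of $\emptyset$, when present, contains only its diagonal entry. For $p=0$ or $p>r$ we have therefore obtained the whole matrix.

\begin{rk}
Let $p=0$, and attach to $\lambda$ the sequence $(\delta_d-|\lambda|,\lambda_1-1,\lambda_2-2,\dots)$. For $|\lambda|<|\mu|$, conditions \eqref{eqn top} and \eqref{eqn bottom} show that $[\Delta(\lambda):L(\mu)]=1$ exactly when the sequences of $\lambda$ and $\mu$ differ by exchanging the first entry with another one. This recovers the description by transpositions in \cite[Section 4]{Shalile}.
\end{rk}

\end{document}
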